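\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\vf}{\mathfrak{X}}
\newcommand{\Lie}{\mathcal{L}}

\title{Moment Maps and Linearization in the Lie World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the formal linearization problem for Poisson brackets in Kontsevich's Lie world. The 1-jet of such a bracket consists of a symplectic vector space and a commutative algebra $C$. We show that a moment map exists if and only if $C$ has a unit. The 1-jet determines the bracket up to a change of coordinates if and only if the unitalization of $C$ is a Frobenius algebra, and otherwise it is shared by infinitely many non-isomorphic brackets. As a consequence, we find exactly when Naef's uniqueness theorem for brackets with a given moment map extends, up to isomorphism, beyond a single gauge class.
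\end{abstract}

\maketitle

\section{Introduction}
This note started from the question of what remains of the main theorem of Naef \cite{N} when its gauge hypothesis is dropped. That theorem concerns Poisson structures on $\g\times\dots\times\g$ given by a single formula for all quadratic Lie algebras $\g$. Fix one which has a moment map. The theorem says that its gauge transforms by closed two-forms are determined by their moment maps, and that all of them differ from it by changes of coordinates. To apply it, one has to know beforehand that two brackets are gauge equivalent. An example in \cite{N} shows that without this assumption the moment map does not determine the bracket itself. One can still ask whether the moment map and the 1-jet determine it up to coordinates.

Theorem \ref{thm:main} gives a complete answer, which also covers brackets without a moment map. The 1-jet amounts to an integer $g$ and a finite-dimensional commutative algebra $C$. A moment map exists exactly when $C$ is unital. If $C^+=\kk\oplus C$ is Frobenius, that is Gorenstein, then every bracket with this 1-jet is isomorphic to the sum of a constant and a linear one, compatibly with moment maps. For every other $C$ there are infinitely many isomorphism classes. If $C$ is unital, they can be taken to have one and the same moment map. This settles the Lie world version of Weinstein's linearization problem \cite{W}.

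The closest earlier statement is a remark in \cite[\S2.2]{N}. It asserts, without proof, that a linear structure has a moment map exactly when $C$ is unital, and that it is rigid when $C$ is semisimple. The brackets attached to surfaces have $C=\kk^r$. Their normal form is known from \cite{KK,MT,N}, see also \cite{AKKN1}, and the automorphisms of the associated graded Goldman bracket were studied in \cite{AKKN2}. For linear double brackets in the sense of \cite{vdb}, Pichereau and Van de Weyer \cite{PV} identified the part of Poisson cohomology of polynomial degree one with Hochschild cohomology. We refer to \cite{FV} for the later development of this theory. Linearization depends on the higher polynomial degrees, which we express through a projective resolution of $C^*$. Second cohomology alone does not decide the problem. For non-unital $C$ with $C^+$ Frobenius it can be infinite-dimensional, and we show that all non-zero classes are obstructed. In the non-Frobenius case we construct classes which are not.

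\section{Lie spaces}
We use the language of \cite{K,N}, over a field $\kk$ of characteristic zero. Let $V$ be a vector space with basis $x_1,\dots,x_n$. Let $L=L(V)$ be the completed free Lie algebra and $A$ the completed tensor algebra on $V$. The antipode of $A$ is written $*$, and its adjoint action is written $\alpha.y$. For $y\in L$ we define $D_iy\in A$ by $y=\sum_i (D_iy)\,x_i$.

For a free graded Lie algebra $\mathfrak l$, the space of functions $F(\mathfrak l)$ is the target of the universal invariant graded symmetric pairing $\langle\cdot,\cdot\rangle$ on $\mathfrak l$. Two standard facts about $L(W\oplus W')$ will be used. The functions linear in $W$ are identified with $W\otimes L(W')$ by the pairing. The ideal generated by $W$ is free on $U(L(W'))\otimes W$ (Lazard elimination).

Let $T=L(x_1,\dots,x_n,\partial_1,\dots,\partial_n)$ with $|\partial_i|=1$, and let $\vf=F(T)$ be the space of polyvector fields. We write $T^p_m$ and $\vf^p_m$ for the parts of degree $p$ in the $\partial_i$ and degree $m$ in the $x_i$. Polyvector fields act on $T$ by derivations, and this action induces the Schouten bracket. Since functions are invariant under inner derivations, all these derivations kill
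\[
\rho=\sum_i[x_i,\partial_i].
\]
The space $\vf^1$ is the Lie algebra of derivations of $L$.

\subsection{Poisson bivector fields}
By \cite[\S2]{N}, a bivector field $\Pi=\frac12\sum\langle\partial_i,\Pi(x_i,x_j).\partial_j\rangle$ is the same as a bilinear map $\Pi:V\times V\to A$ with $\Pi(b,a)=-\Pi(a,b)^*$. It extends to $L\times L$ by
\begin{equation}\label{eq:ext}
\Pi(y,y')=\sum_{i,j}(D_iy)\,\Pi(x_i,x_j)\,(D_jy')^* .
\end{equation}
Signs are fixed by $[\Pi,y]=\sum_j\Pi(y,x_j).\partial_j$. An automorphism $\Phi$ of $L$ acts by $(\Phi.\Pi)(\Phi y,\Phi y')=\Phi(\Pi(y,y'))$. Hence a derivation $X$ acts by
\begin{equation}\label{eq:lie}
(\Lie_X\Pi)(a,b)=X(\Pi(a,b))-\Pi(Xa,b)-\Pi(a,Xb),
\end{equation}
which is $[\Pi,X]$ up to sign. Two bivector fields are \emph{isomorphic} if they lie in one orbit of $\Aut L$.

We call $\Pi$ \emph{Poisson} if $[\Pi,\Pi]=0$. An element $\mu\in L$ is a \emph{moment map} if $[\Pi,\mu]=\rho$, that is if $\Pi(\mu,a)=a$ for all $a\in V$. By \eqref{eq:ext} we then have $\Pi(\mu,y)=y=\Pi(y,\mu)$ for all $y\in L$. In particular a moment map is unique, since $\mu'=\Pi(\mu,\mu')=\mu$ for any other one.

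For a quadratic Lie algebra $\g$, the bivector field $\Pi$ specializes to the formal neighbourhood of $0$ in $\Hom(V,\g)$. On the linear functions $a_s=\langle a,s\rangle$, where $a\in V$ and $s\in\g$, the bracket is
\[
\{a_s,b_{s'}\}=\langle s,\Pi(a,b).s'\rangle .
\]
A polyvector field vanishes if all its specializations do \cite[\S2]{N}. Thus $\Pi$ is Poisson if and only if all these brackets satisfy the Jacobi identity.

\begin{Lem}\label{lem:constr}
Let $\Pi$ be Poisson. Then so are the following bivector fields.
\begin{itemize}
\item[i)] The gauge transform $(1-\Pi\omega)^{-1}\Pi$, if $\Pi$ has no constant term and $\omega$ is the matrix of a closed two-form $\frac12\sum\langle dx_i,\omega_{ij}.dx_j\rangle$.
\item[ii)] The restriction of $\Pi$ to a subspace $V'\subset V$, if $\Pi(V',V')$ involves only variables from $V'$.
\item[iii)] The extension of $\Pi$ to $V\oplus\kk e$ given by $\Pi(e,a)=a$ for all $a\in V\oplus\kk e$.
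\end{itemize}
\end{Lem}
\begin{proof}
We may specialize. Then i) is the classical fact that gauge transformations by closed two-forms preserve Poisson structures \cite{SW}, and in ii) we have a Poisson subalgebra. In iii) only the Jacobi identities containing some $e_s$ are new. They say that the Hamiltonian vector field of $e_s$ preserves the bivector field. This holds because that vector field is the adjoint action $a\mapsto[a,s]$.
\end{proof}

A linear Poisson structure is the same as a commutative associative product on $V$, with or without unit \cite[\S2.2]{N}. For such an algebra $C$ it is $\Pi_C(a,b)=a\cdot b$. The dot distinguishes this product from that of $A$. Let $\Pi_{g}$ be the constant structure in variables $p_1,q_1,\dots,p_g,q_g$ whose only non-zero entries are $\Pi_g(q_i,p_i)=1=-\Pi_g(p_i,q_i)$. We put
\[
\Pi_{g,C}=\Pi_g\oplus\Pi_C .
\]
If $C$ has a unit $e$, then $\Pi_{g,C}$ has the moment map $\mu_{g,C}=\sum_i[p_i,q_i]+e$. The zero algebra counts as unital.

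\begin{Lem}[Splitting, {\cite[\S2.1]{N}}]\label{lem:split}
Every Poisson structure is isomorphic to a direct sum $\Pi_g\oplus\Pi'$, where $\Pi'$ is Poisson and has no constant term.
\end{Lem}

\begin{Def}
In this situation $\Pi$ has \emph{type} $(g,C)$, where $\Pi_C$ is the linear part of $\Pi'$.
\end{Def}

The type can be read off from the 1-jet in any coordinates. Indeed, the constant term of $\Pi$ is a skew form on $V$ of rank $2g$ with kernel $C$. If $y,y'\in L$ have linear terms $a,b$ in this kernel, then by \eqref{eq:ext} the linear term of $\Pi(y,y')$ depends only on $a$ and $b$, and it is $a\cdot b$.

\subsection{Cohomology of linear Poisson structures}
Let $V=C$, with $x_i\cdot x_j=\sum_k c_{ij}^kx_k$, and let $R=C^+=\kk\oplus C$ be obtained by adjoining a new unit. The differential $\delta=[\Pi_C,\cdot]$ is given on $T$ by
\[
\delta a=-\sum_j[\partial_j,x_j\cdot a],\qquad \delta\partial_k=-\tfrac12\sum_{i,j}c_{ij}^k[\partial_i,\partial_j].
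\]
It preserves the degree $m$. We write $H^p_m$ for the cohomology of $\vf$ at $\vf^p_m$.

Let $\Lambda_m$ be the multilinear part of $F(L(t_1,\dots,t_m))$, a representation of $S_m$. For a complex $P$ of $R$-modules put
\[
F_m(P)=\bigl(\Lambda_m\otimes P^{\otimes_R m}\bigr)_{S_m}.
\]
These are the functions of degree $m$ on the free graded Lie $R$-algebra generated by $P$. The next proposition is in the spirit of the known computations of Hochschild cohomology of trivial extensions, see for instance \cite{GG}.

\begin{Prop}\label{prop:coh}
Let $P\to C^*$ be a resolution by finitely generated projective $R$-modules. Then $H^p_m\cong H_p(F_m(P))^*$ for all $m\ge2$ and all $p$.
\end{Prop}
\begin{proof}
Let $W_1,\dots,W_m$ be cochain complexes of finite-dimensional $R$-modules in non-negative degrees, with differentials $d$. On the free graded Lie algebra generated by the $\partial_j$ and the $W_i$, keep the formula for $\delta\partial_k$ and put $\delta w=dw-\sum_j[\partial_j,x_j\cdot w]$. Let $K(W_1,\dots,W_m)$ be the complex of functions which are linear in each $W_i$. It is a first quadrant double complex, graded by the internal degree and the number of $\partial$'s. We write $\delta=d+b$ accordingly. Note that $\vf_m=K(C,\dots,C)_{S_m}$.

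Let $U=\kk\langle\partial_1,\dots,\partial_n\rangle$. The two standard facts recalled above give
\[
K(W_1,\dots,W_m)\cong\Lambda_m\otimes W_1\otimes(U\otimes W_2)\otimes\dots\otimes(U\otimes W_m).
\]
Thus $K$ preserves quasi-isomorphisms. To compute $b$, use invariance of the pairing to move the $\partial_j$ in $\delta w_1$ to the other factors. Then $b$ is a sum of $m-1$ terms. Up to Koszul signs, the term with index $i\geq 2$ acts on $W_1\otimes U\otimes W_i$ by
\begin{equation}\label{eq:bar}
w_1\otimes u\otimes w\longmapsto\sum_j (x_j\cdot w_1)\otimes\partial_ju\otimes w+w_1\otimes\delta u\otimes w-(-1)^{|u|}\sum_jw_1\otimes u\partial_j\otimes (x_j\cdot w).
\end{equation}
This is the differential of $\Hom_R(B_i,W_1)$, where $B_i=R\otimes C^{\otimes\bullet}\otimes W_i^*$ is the normalized bar resolution of $W_i^*$. Therefore
\[
(K,b)\cong\Lambda_m\otimes\Hom_R(B_2\otimes_R\dots\otimes_RB_m,W_1).
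\]

Now take $W_i=P^*$ for all $i$. Since $P$ consists of projective modules, $B_i\to P$ is a homotopy equivalence over $R$ in each internal degree. Hence the cohomology of $b$ is concentrated in the part without $\partial$'s. There it equals $\Lambda_m\otimes(P^{\otimes_Rm})^*$, the subspace of $\Lambda_m\otimes(P^*)^{\otimes m}$ on which the $m$ actions of $R$ agree. We obtain $S_m$-equivariant quasi-isomorphisms
\[
K(C,\dots,C)\longrightarrow K(P^*,\dots,P^*)\longleftarrow\Lambda_m\otimes(P^{\otimes_Rm})^*.
\]
It remains to take coinvariants and to use that representations of $S_m$ are self-dual.
\end{proof}

\subsection{Moment maps}
\begin{Prop}\label{prop:mm}
A Poisson structure of type $(g,C)$ has a moment map if and only if $C$ is unital.
\end{Prop}
\begin{proof}
Write $\Pi=\Pi_g\oplus\Pi'$ as in Lemma \ref{lem:split}. Let $\mu$ be a moment map, and let $e$ be the $C$-component of its linear term. For $a\in C$, the linear part of the equation $\Pi(\mu,a)=a$ is $e\cdot a=a$.

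Conversely, let $e$ be a unit. Moment maps add under direct sums, so we may assume $g=0$. By Lazard elimination, the part of $(T,\delta)$ of positive degree in the $x_i$ is the free Lie algebra on the complex $U\otimes C$. Its differential is \eqref{eq:bar} with $W_1=R/C=\kk$, so this complex computes $\Ext_R(C^*,\kk)$. That group vanishes, because $e$ acts as $1$ on $C^*$ and as $0$ on $\kk$. Hence $T_m$ is acyclic for every $m\ge1$.

Suppose that $\varepsilon=[\Pi,\mu]-\rho$ has no terms of degree less than $m$. For $m=2$ this holds with $\mu=e$. Since $\Pi$ is Poisson and $[\Pi,\rho]=0$, we have $[\Pi,\varepsilon]=0$. Thus the degree $m$ term of $\varepsilon$ is $\delta$-closed, and it equals $\delta\nu$ for some $\nu\in T^0_m\subset L$. Replacing $\mu$ by $\mu-\nu$ removes this term. The corrections converge to a moment map.
\end{proof}

\section{Linearization}
The algebra $R=C^+$ is a product of local algebras. One of them, say $R_0$, carries the augmentation $R\to\kk$. Let $N$ be its maximal ideal and $C_u$ the product of the other factors. Then
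\[
C=C_u\times N,
\]
and $C$ is unital if and only if $N=0$. Recall that $R$ is \emph{Frobenius} if $R^*\cong R$ as a module, or equivalently if each local factor has simple socle. For unital $C$ we have $R=C\times\kk$, so $R$ is Frobenius if and only if $C$ is.

\subsection{The Frobenius case}
\begin{Lem}\label{lem:frob}
Let $R$ be Frobenius and $m\ge2$.
\begin{itemize}
\item[i)] If $N=0$, then $H^p_m=0$ for all $p\ge1$.
\item[ii)] If $N\ne0$, let $z\in N$ span the socle of $R_0$. Then $H^2_m=0$ for even $m$. For odd $m$, the space $H^2_m$ is spanned by a cocycle $\pi_m$ with $\pi_m(z,z)=z^m$, and every coboundary vanishes on $(z,z)$.
\end{itemize}
\end{Lem}
\begin{proof}
The module $C_u^*\cong C_u$ is projective, so i) follows from Proposition \ref{prop:coh}. In ii) the summand $C_u^*$ of $C^*$ lives over other factors of $R$ than $N^*$, and it contributes only to $H^0_m$. So it suffices to consider a free resolution $P$ of $N^*\cong R_0/(z)$ over $R_0$. We take $P_0=R_0v$ and $P_1=R_0f$ with $df=zv$. Then $dP_2=Nf$.

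Let $m=2$. Since $f$ is odd, $\langle f,f\rangle=0$. So every chain of degree two in $F_2(P)$ is of the form $\langle f',v\rangle$ with $f'\in P_2$. It is a cycle only if $df'=0$, and then it is a boundary by exactness of $P$.

Let $m\ge3$. Then $\langle f',\ad_v^{m-2}v\rangle=0$, so the chains of degree two are the $R_0$-multiples of $\beta=\langle f,\ad_v^{m-2}f\rangle$. Invariance and graded symmetry give $\beta=-(-1)^m\beta$, so $\beta=0$ for even $m$. For $a\in N$ choose $f'\in P_2$ with $df'=af$. Then
\[
d\langle f',\ad_v^{m-2}f\rangle=a\beta+z\langle f',\ad_v^{m-2}v\rangle=a\beta .
\]
Hence $\dim H^2_m\le1$.

Let $e$ be the unit of $C_u$ and write $\bar a=a-e\cdot a$ for the $N$-component of $a$. The element $\theta=\rho-\delta e=\sum_j[\bar x_j,\partial_j]$ is closed. So is $z$, because $z\cdot C=0$. For odd $m$ we therefore get a cocycle
\[
\pi_m=-\tfrac12\langle\theta,z^{m-2}.\theta\rangle,\qquad \pi_m(a,b)=\bar a\,z^{m-2}\,\bar b .
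\]
By \eqref{eq:lie} and $z\cdot C=0$, every coboundary vanishes on $(z,z)$. Since $\pi_m(z,z)=z^m$, the class of $\pi_m$ is non-zero and spans $H^2_m$.
\end{proof}

\begin{Prop}\label{prop:lin}
If $R$ is Frobenius, then every Poisson structure of type $(0,C)$ is isomorphic to $\Pi_C$.
\end{Prop}
\begin{proof}
Let $\Pi=\Pi_C+\sigma+\cdots$, where $\sigma\in\vf^2_m$ with $m\ge2$ and the dots stand for terms of higher degree. Then $\delta\sigma=0$. It suffices to show that $\sigma=\Lie_X\Pi_C$ for some $X\in\vf^1_m$. Indeed, $\exp(-X)$ then removes $\sigma$ without changing lower terms, and the product of these automorphisms converges.

By Lemma \ref{lem:frob} we may assume that $N\ne0$, that $m\ge3$ is odd, and that $\sigma$ is cohomologous to $\gamma\pi_m$ with $\gamma\in\kk$. Then $\sigma(z,z)=\gamma z^m$. We show that $\gamma=0$.

Specialize to $\mathfrak{gl}_3$ with the trace form, and consider the Jacobi identity for $z_{s_1},z_{s_2},z_{s_3}$. As $\Pi_C(\cdot,z)=0$, the bracket with $z_s$ raises degrees by at least $m-1$. So the lowest part of the identity has degree $2m-1$ and involves only $\sigma(z,z)$. It reads
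\[
\gamma^2\sum_{\text{cyclic}}\ \sum_{i+j=m-1}\bigl\langle s_1,\ad_z^i\,[\ad_z^ms_3,\ad_z^js_2]\bigr\rangle=0 .
\]
Take $s_1=E_{12}$, $s_2=E_{23}$, $s_3=E_{31}$ and $z=\operatorname{diag}(1,0,-1)$. The $s_k$ are eigenvectors of $\ad_z$ with eigenvalues $(\lambda_1,\lambda_2,\lambda_3)=(1,1,-2)$, and $\langle s_1,[s_3,s_2]\rangle=-1$. The inner sum equals
\[
-\lambda_3^m\sum_{i+j=m-1}(-\lambda_1)^i\lambda_2^j=\lambda_3^{m-1}(\lambda_1^m+\lambda_2^m).
\]
Adding the cyclic permutations gives $\gamma^2(2-2^m)=0$. Hence $\gamma=0$.
\end{proof}

\begin{Rem}
The last step is a computation in one variable. Double Poisson brackets in one variable were classified by Powell \cite{P}.
\end{Rem}

\subsection{The non-Frobenius case}
The deformations will be built from a suitable endomorphism of a maximal ideal.

\begin{Lem}\label{lem:alg}
Let $R_1$ be a finite-dimensional local commutative algebra with residue field $\kk$, maximal ideal $\m$ and socle $S$, where $\dim S\ge2$. Then for some $r\geq 1$ there are elements $z_1,\dots,z_r\in S$ and $a_1,\dots,a_r,c\in\m$, functionals $\eta_1,\dots,\eta_r\in R_1^*$, and an $R_1$-linear map $\phi:\m\to\m$ such that
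\begin{itemize}
\item[i)] $\phi(z_i)=0$ for all $i$, and $\phi^2$ is multiplication by $c$;
\item[ii)] $\eta_i(z_j)=\delta_{ij}$, and $\sum_i\eta_i(a_i\cdot b)=0$ for all $b\in R_1$;
\item[iii)] $\kappa:=\sum_i\eta_i(\phi(a_i))\ne0$.
\end{itemize}
\end{Lem}
\begin{proof}
Suppose that $\m^2=0$. Take $r=1$ and $c=0$, and choose a basis $z_1,a_1,\dots$ of $\m$. Let $\phi$ send $a_1$ to $z_1$ and the other basis vectors to zero, and let $\eta_1$ be the coefficient of $z_1$.

Now suppose that $\m^2\ne0$. Let $z_1,\dots,z_r$ be a basis of $S$, so that $r\ge2$ and $\dim R_1\ge r+2$. Choose any $\eta_i$ with $\eta_i(z_j)=\delta_{ij}$. As $\m R_1^*$ is the space of functionals vanishing on $S$, the $\eta_i$ are minimal generators of $R_1^*$. So their module of relations
\[
M=\Bigl\{(b_i)\in R_1^{\oplus r}\ \Big|\ \sum b_i\eta_i=0\Bigr\}
\]
lies in $\m^{\oplus r}$ and has dimension $(r-1)\dim R_1\ge(r-1)(r+2)>r^2-1$. On the other hand, $M\cap S^{\oplus r}$ is cut out of $S^{\oplus r}$ by the equation $\sum\eta_i(b_i)=0$, so it has dimension $r^2-1$. By Nakayama's lemma $M\ne\m M+(M\cap S^{\oplus r})$. Hence there is a functional $\ell$ on $R_1^{\oplus r}$ which vanishes on $\m M+S^{\oplus r}$ but not on $M$.

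For $a\in\m$, the functional $(b_i)\mapsto\ell(ab_1,\dots,ab_r)$ vanishes on $M$, so it descends to $R_1^*$. Thus there is a unique $\psi(a)\in R_1$ with
\[
\sum_i\eta_i(b_i\psi(a))=\ell(ab_1,\dots,ab_r)\quad\text{for all }(b_i)\in R_1^{\oplus r}.
\]
The map $\psi$ is $R_1$-linear and kills $S$. It takes values in $\m$, because $S\psi(a)=\psi(Sa)=0$. It is nilpotent: by Fitting's lemma $\m=\ker\psi^k\oplus\operatorname{im}\psi^k$ for large $k$, and the second summand has zero socle.

Call an $R_1$-linear map $\chi:\m\to\m$ \emph{inner} if it is multiplication by an element of $R_1$. We claim that $\chi$ is inner if and only if the functional $\ell_\chi(b)=\sum\eta_i(\chi(b_i))$ on $\m^{\oplus r}$ vanishes on $M$. One direction is clear. If $\ell_\chi$ vanishes on $M$, it descends to $\m R_1^*$ and extends to evaluation at some $c'\in R_1$. Then $\eta_i(\chi(a)-c'a)=0$ for all $i$ and all $a\in\m$. Replacing $a$ by its multiples, and using that the $\eta_i$ generate $R_1^*$, we get $\chi(a)=c'a$.

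Since $\ell_\psi$ is the restriction of $\ell$, the map $\psi$ is not inner. Let $\phi$ be the highest power of $\psi$ which is not inner. Then $\phi^2$ is multiplication by some $c$, and $c\in\m$ because $cS=0$. Finally, choose $(a_i)\in M$ on which $\ell_\phi$ does not vanish.
\end{proof}

We also need the following consequence of \eqref{eq:lie}.

\begin{Lem}\label{lem:res}
Let $\sigma$ be a coboundary for a direct sum $\Pi'\oplus\Pi''$ on $V'\oplus V''$. Restrict $\sigma$ to $V'\times V'$ and set the variables from $V''$ to zero. The result is a coboundary for $\Pi'$.
\end{Lem}
\begin{proof}
If $\sigma=\Lie_X(\Pi'\oplus\Pi'')$, the result is $\Lie_{X'}\Pi'$, where $X'$ is $X|_{V'}$ with the variables from $V''$ set to zero.
\end{proof}

\begin{Prop}\label{prop:nonlin}
Suppose that $R$ is not Frobenius. For every sufficiently large odd $m$ there is a Poisson structure $\Pi^{(m)}=\Pi_C+\pi+\cdots$ whose first non-linear term $\pi$ has degree $m$ and is not a coboundary. If $C$ is unital, its unit is a moment map for $\Pi^{(m)}$.
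\end{Prop}
\begin{proof}
Let $R_1$ be a local factor of $R$ which is not Frobenius, with maximal ideal $\m$. The corresponding factor of $C$ is $\m$ if $R_1=R_0$, and $R_1$ otherwise. On the other factors we use the linear structure. By Lemma \ref{lem:res} we may thus assume that $C=\m$ or $C=R_1$. Suppose first that $R_1$ has residue field $\kk$, and take the data of Lemma \ref{lem:alg}.

\emph{Construction.} Let $h\in\kk\langle z_1,\dots,z_r\rangle$ be homogeneous of odd degree $m-2$ with $h^*=-h$. Extend the product of $\m$ to $\widetilde\m=\m\oplus\kk w$ by
\[
w\cdot a=\phi(a),\qquad w\cdot w=c .
\]
This product is associative, since $\phi$ is $R_1$-linear and $\phi^2=c$. The $z_i$ annihilate $\widetilde\m$. Choose a basis of $\widetilde\m$ consisting of $w$ and of a basis of $\m$ which contains the $z_i$.

Let $\omega$ be the matrix of the exact two-form $\frac12d\langle w,h.dw\rangle$. We have $\omega_{ww}=h$, and every other non-zero entry has some $z_i$ as an index. The rows and columns of $\Pi_{\widetilde\m}$ indexed by the $z_i$ vanish, so only $\omega_{ww}$ contributes to the gauge transform of $\Pi_{\widetilde\m}$ by $\omega$. On $a,b\in\m$ this transform is
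\begin{equation}\label{eq:def}
\Pi(a,b)=a\cdot b+\phi(a)\,h\,(1-ch)^{-1}\,\phi(b),
\end{equation}
where the second term is a product in $A$. It does not involve $w$. By parts i) and ii) of Lemma \ref{lem:constr}, formula \eqref{eq:def} defines a Poisson structure in the variables $\m$. If $C=R_1$, we adjoin the unit as a moment map by part iii). In both cases the linear part is $\Pi_C$. The next term $\pi_h$ has degree $m$, and $\pi_h(a,b)=\phi(a)\,h\,\phi(b)$ on $\m$.

\emph{Non-triviality.} Let $\ev:A\to\kk\langle\langle t_1,\dots,t_r\rangle\rangle$ be the homomorphism with $\ev(b)=\sum_i\eta_i(b)t_i$ for $b\in C$. Write a homogeneous polynomial $y$ of degree $m$ in the $t_i$ as $y=\sum t_i\,y_{[i,j]}\,t_j$. For $\sigma\in\vf^2_m$ put
\[
E(\sigma)=\sum_{i,j}\ev\bigl(\sigma(a_i,a_j)\bigr)_{[i,j]} .
\]
Then $E(\pi_h)=\kappa^2\,h(t_1,\dots,t_r)$. The space of admissible $h$ consists of the polynomials of degree $m-2$ invariant under reversal of words, so it has dimension at least $r^{m-2}/2$.

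Now let $\sigma=\Lie_X\Pi_C$ with $X\in\vf^1_m$. The second term of \eqref{eq:lie} is $\sum_kD_k(Xa_i)\,(x_k\cdot a_j)$. Apply $\ev$, remove the last letter $t_j$, and sum over $j$. This gives
\[
\sum_k\ev(D_k(Xa_i))\sum_j\eta_j(x_k\cdot a_j)=0 .
\]
In the same way the third term of \eqref{eq:lie} vanishes after removing the first letter $t_i$ and summing over $i$. Hence
\[
E(\Lie_X\Pi_C)=\sum_{i,j}\ev\bigl(X(a_i\cdot a_j)\bigr)_{[i,j]} .
\]
This depends only on $\ev\circ X|_C$, a linear map from $C$ to the Lie polynomials of degree $m$ in $r$ variables. The latter space has a basis indexed by Lyndon words, so its dimension is at most $r^m/m$. Thus the image of the coboundaries under $E$ has dimension at most $nr^m/m$, where $n=\dim C$. For $m>2nr^2$ this is less than $r^{m-2}/2$, and some $\pi_h$ is not a coboundary.

\emph{General residue field.} Let $R_1$ have residue field $K\ne\kk$. Then $C=R_1$. As the characteristic is zero, $R_1$ is a $K$-algebra, and its socle has dimension at least two over $K$. Perform the construction over $K$. For a finite Galois extension $\kk'$ of $\kk$ containing $K$, we have
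\[
R_1\otimes_\kk\kk'=\prod_{\tau:K\to\kk'}R_1\otimes_{K,\tau}\kk' .
\]
The direct sum of the structures obtained by extending scalars along all $\tau$ is Galois invariant, so it is defined over $\kk$. It has the unit as moment map. By Lemma \ref{lem:res} its first non-linear term is not a coboundary over $\kk'$, and hence not over $\kk$.
\end{proof}

\subsection{Classification}
We can now state the main result.

\begin{Thm}\label{thm:main}
Let $g\ge0$, and let $C$ be a finite-dimensional commutative associative algebra, with or without unit, over a field of characteristic zero.
\begin{itemize}
\item[i)] A Poisson structure of type $(g,C)$ has a moment map if and only if $C$ is unital. The moment map is then unique.
\item[ii)] If $C^+$ is Frobenius, every Poisson structure of type $(g,C)$ is isomorphic to $\Pi_{g,C}$. If $C$ is unital, the isomorphism takes the moment map to $\mu_{g,C}$.
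\item[iii)] If $C^+$ is not Frobenius, there are infinitely many isomorphism classes of type $(g,C)$. More precisely, for every large odd $m$ there is a Poisson structure which agrees with $\Pi_{g,C}$ in degrees less than $m$, such that no two of these are isomorphic to each other and none is isomorphic to $\Pi_{g,C}$. If $C$ is unital, all of them have the moment map $\mu_{g,C}$.
\end{itemize}
\end{Thm}
\begin{proof}
\begin{itemize}
\item[i)] This is Proposition \ref{prop:mm}, together with the uniqueness observed after \eqref{eq:lie}.

\item[ii)] Combine Lemma \ref{lem:split} and Proposition \ref{prop:lin}. An isomorphism takes moment maps to moment maps, and these are unique.

\item[iii)] We take the structures $\Pi_g\oplus\Pi^{(m)}$ given by Proposition \ref{prop:nonlin}. Only the claim about isomorphisms remains to be proved. Let $\Pi=\Pi_g\oplus\Pi^{(m)}$, with first non-linear term $\pi$. Let $\Pi'$ be either $\Pi_{g,C}$ or $\Pi_g\oplus\Pi^{(m')}$ with $m'>m$. Suppose that $\Phi.\Pi'=\Pi$.

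As in \cite{AKKN1}, give weight $1$ to the $p_i,q_i$ and weight $2$ to $C$. Say that a bivector field $\sigma$ has weight $k$ if $\sigma(a,b)$ has weight $\operatorname{wt}a+\operatorname{wt}b-2+k$ for homogeneous $a,b$. Then $\Pi^0=\Pi_{g,C}$ has weight $0$ and $\pi$ has weight $2m-2$. Modulo terms of weight greater than $2m-2$, we have $\Pi\equiv\Pi^0+\pi$ and $\Pi'\equiv\Pi^0$.

The linear part of $\Phi$ preserves $C$, the kernel of the constant term. Hence $\Phi$ and $\Phi^{-1}$ do not decrease weights. So $\Phi=\exp(X)\Phi_0$, where $\Phi_0$ preserves weights and $X$ is a derivation of positive weight. Comparing terms of weight $0$ gives $\Phi_0.\Pi^0=\Pi^0$. Therefore
\[
\exp(X).\Pi^0\equiv\Pi^0+\pi .
\]
Let $X_k$ be the lowest term of $X$, of weight $k$. If $k<2m-2$, then $\Lie_{X_k}\Pi^0=0$. We may then replace $\exp(X)$ by $\exp(X)\exp(-X_k)$, which increases $k$. After finitely many steps we get $\pi=\Lie_{X_{2m-2}}\Pi^0$. By Lemma \ref{lem:res}, $\pi$ is a coboundary for $\Pi_C$, which is a contradiction.\qedhere
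\end{itemize}
\end{proof}

\begin{Exa}
The theorem linearizes every Poisson structure whose linear part is given by $\kk[\epsilon]/(\epsilon^n)$. This is the universal bracket on the dual of the truncated current algebra $\g[\epsilon]/(\epsilon^n)$. The same holds for the nilpotent algebra $\epsilon\,\kk[\epsilon]/(\epsilon^{n+1})$, although in that case $H^2_m\ne0$ for all odd $m\ge3$.
\end{Exa}

\begin{Exa}
The smallest unital algebra which is not Frobenius is $C=\kk[a,z]/(a,z)^2$. Start from $\Pi_C$ and replace the single entry $\Pi_C(a,a)=0$ by $z^m$, for odd $m\ge3$. This is \eqref{eq:def} with $r=1$. There are no Lie polynomials of degree $m$ in one variable, so $E$ kills all coboundaries. We get pairwise non-isomorphic Poisson structures in three variables, with the same 1-jet and the same moment map.
\end{Exa}

\begin{Rem}[Ass]
For double Poisson brackets on $A$ without constant term, the linear part is an associative algebra $C$ \cite{PV}. The polyvector fields of degree $m$ are the $\mathbb Z/m$-coinvariants of $(C\otimes U)^{\otimes m}$. Each copy of $U$, together with the two neighbouring copies of $C$, carries a differential of the form \eqref{eq:bar}. So before taking coinvariants this complex computes Hochschild cohomology of $(C^+)^{\otimes m}$, with coefficients in a bimodule $C^{\otimes m}$. For semisimple $C$ it is exact in positive degrees, and the first paragraph of the proof of Proposition \ref{prop:lin} linearizes the double bracket. The Frobenius criterion, however, is special to the Lie world. The double Poisson bracket $\{\!\{x,x\}\!\}=x^2\otimes x-x\otimes x^2$ of \cite{vdb} is not linearizable, although $C^+=\kk[x]/(x^2)$. We do not give a criterion for general associative $C$.
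\end{Rem}

\section{Application to brackets with a given moment map}
We return to the question of the introduction. Suppose that a moment map $\mu$ has no linear term. Then the proof of Proposition \ref{prop:mm} shows that $C=0$. This is the symplectic case, which is treated in \cite{MT,N}. All other cases are covered by the following statement.

\begin{Cor}
Let $\mu\in L$ have a non-zero linear term, and let $G_\mu\subset\Aut L$ be its stabilizer. The types of the Poisson structures with moment map $\mu$ are exactly the pairs $(g,C)$ with $C\neq0$ unital and $2g+\dim C=n$. The structures of one such type with moment map $\mu$ form a single $G_\mu$-orbit if $C$ is Frobenius, and infinitely many orbits otherwise.
\end{Cor}
\begin{proof}
By Theorem \ref{thm:main} the algebra $C$ is unital. It is non-zero, since $\mu_{g,0}$ has no linear term. An element with non-zero linear term is part of a system of free generators, so $\Aut L$ acts transitively on such elements. For a given type we may therefore assume that $\mu=\mu_{g,C}$. Any isomorphism between two structures with moment map $\mu$ fixes $\mu$, so the claim follows from parts ii) and iii) of the theorem.
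\end{proof}

For $g=0$ the single orbit can be described explicitly. The Hamiltonian derivations $[\Pi_C,f]$, with $f\in F(L)$, form a pronilpotent Lie algebra. Let $\mathcal{H}am_C\subset \Aut L$ be the corresponding group.

\begin{Cor}
Let $C$ be a Frobenius algebra with unit $e$. The set of Poisson structures of type $(0,C)$ with moment map $e$ is the homogeneous space $G_e/(\mathcal{H}am_C\rtimes\Aut C)$.
\end{Cor}
\begin{proof}
We have to find the stabilizer of $\Pi_C$. It contains $\mathcal{H}am_C$ and $\Aut C$. The linear part of any element of the stabilizer is an automorphism of $C$. After dividing by it we are left with some $\exp(X)$, where the lowest term of $X$ is a cocycle of degree $m\ge2$. By Lemma \ref{lem:frob} i) this term is Hamiltonian. We divide by its exponential and continue by induction on $m$.
\end{proof}

\begin{Rem}
The algebra $C=\kk^r$ gives the sum of $r$ Kirillov--Kostant--Souriau structures. Thus every Poisson structure of type $(g,\kk^r)$ is isomorphic to the standard one for a surface of genus $g$ with $r+1$ boundary components. In contrast to \cite{N}, no gauge transformation has to be exhibited, and the hypothesis is checked on the 1-jet alone.
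\end{Rem}

\begin{thebibliography}{99}
\bibitem{AKKN1} A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, \emph{The Goldman--Turaev Lie bialgebra and the Kashiwara--Vergne problem in higher genera}, arXiv:1804.09566.
\bibitem{AKKN2} A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, \emph{Goldman--Turaev formality implies Kashiwara--Vergne}, arXiv:1812.01159.
\bibitem{FV} M. Fairon, D. Valeri, \emph{Double Poisson (vertex) algebra cohomology}, arXiv:2509.21232.
\bibitem{GG} J. A. Guccione, J. J. Guccione, \emph{Cohomology of trivial extensions of Frobenius algebras}, arXiv:math/0107200.
\bibitem{KK} N. Kawazumi, Y. Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. 5 (2014).
\bibitem{K} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
\bibitem{MT} G. Massuyeau, V. Turaev, \emph{Fox pairings and generalized Dehn twists}, Ann. Inst. Fourier 63 (2013).
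\bibitem{N} F. Naef, \emph{Poisson brackets in Kontsevich's ``Lie World''}, arXiv:1608.08886.
\bibitem{PV} A. Pichereau, G. Van de Weyer, \emph{Double Poisson cohomology of path algebras of quivers}, arXiv:math/0701837.
\bibitem{P} G. Powell, \emph{On double Poisson structures on commutative algebras}, J. Geom. Phys. 110 (2016).
\bibitem{SW} P. \v{S}evera, A. Weinstein, \emph{Poisson geometry with a 3-form background}, Progr. Theoret. Phys. Suppl. 144 (2001).
\bibitem{vdb} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{W} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983), 523--557.
\end{thebibliography}

\end{document}
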